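\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\ot}{\otimes}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\de}{\delta}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Rep}{Rep}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[theorem]{Remark}
\numberwithin{equation}{section}

\title{On Quantum Group Fusion Rules without Pseudo-Unitary Categorifications}
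\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider fusion categories that have the Grothendieck ring of a quantum group category at a root of unity, but are not assumed to be braided or pivotal. For Lie types $B$ and $C$ at odd roots of unity we classify them. Each is a $BMW$-category up to a cocycle twist, so that a braiding exists automatically. For types $G_2$ and $F_4$ we determine their dimensions in the pseudo-unitary case by means of Leonard pairs. As a result we decide, for every simple Lie algebra and every root of unity, whether the fusion rules have a pseudo-unitary categorification.
\end{abstract}

\maketitle

\section{Introduction}

This paper has two aims. The first is to remove the braiding from the classification of categories of type $B$ at odd roots of unity. The second is to decide in all Lie types which quantum group fusion rules can be realized with positive dimensions.

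A simple Lie algebra $\g$ and a primitive $\ell$th root of unity $q^2$ give a ribbon fusion category $\CC(\g,q,\ell)$, whose Grothendieck ring $Gr(\g,\ell)$ does not depend on $q$. If the lacing number of $\g$ divides $\ell$, some $q$ gives a unitary category \cite{W2}. Rowell \cite{R1} treated type $B_k$ with $\ell$ odd. Using the Tuba--Wenzl classification of braided categories \cite{TuW}, he identified these categories with $BMW$-categories and showed that no \emph{braided} category with their fusion rules is unitarizable when $\ell\geq4k+3$. In \cite{R2} the bound was sharpened to $\ell\geq 2k+5$.

Two questions remained. Schopieray \cite{S} excluded all pseudo-unitary categorifications, braided or not, in the single case $\so_5$, $\ell=9$, and asked whether this holds for the whole family. For $G_2$ and $F_4$, \cite{R2} shows that the quantum group categories themselves are not pseudo-unitary for large $\ell$, and asks about other categories with the same fusion rules. Ribbon categories of type $G_2$ have since been classified by Martirosyan and Wenzl \cite{MW}. We know of no such result for $F_4$.

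We settle both questions with no braiding assumed. Theorem \ref{main} says that for $k\geq2$ and odd $\ell\geq2k+5$ the ring $Gr(\so_{2k+1},\ell)$ has exactly $\varphi(\ell)$ categorifications, all of them quantum group categories up to a twist. Theorem \ref{list} says that, when the lacing number does not divide $\ell$, a pseudo-unitary categorification of $Gr(\g,\ell)$ exists only in the following cases: $\ell\leq2k+3$ for $B_k$ and $C_k$, $\ell\leq14$ for $G_2$, and $\ell\leq17$ for $F_4$.

Several of the ideas we use come from elsewhere. Kazhdan and Wenzl \cite{KW} first extracted a Hecke relation from fusion rules. Bisch, Jones and Liu \cite{BJL,Li} recovered the $BMW$ braid from a three-dimensional space of $2$-boxes, assuming positivity. Copeland and Edie-Michell \cite{CE} used the rotation on $\End(X^{\ot2})$ to classify pivotal categories of type $SO(4)$. Skein theory for a trivalent vertex, which covers $G_2$ but not $F_4$, is developed in \cite{MPS}. Our use of Leonard's theorem \cite{Le,T1} is modeled on the theory of spin models \cite{Ja,NT}.

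Section 2 sets up the diagrammatic tools, and Section 3 recalls the fusion rules. In Section 4 we construct a braid in an arbitrary category of type $BC$, and in Section 5 we prove the classification. Section 6 treats $G_2$ and $F_4$. Section 7 combines these results.

\section{Fusion Categories}

\subsection{Conventions}
All categories are $\C$-linear, semisimple and rigid, with simple unit. A \emph{categorification} of a based ring is a fusion category together with an identification of its Grothendieck ring with the given one. Equivalences of categorifications must respect this identification. A fusion category is \emph{pseudo-unitary} if its global and Frobenius--Perron dimensions agree. It then has a spherical structure whose dimensions are the Frobenius--Perron dimensions \cite[Prop.~8.23]{ENO}. Unitary fusion categories are pseudo-unitary.

The \emph{twist} of a $\Z/2$-graded category is obtained by changing the sign of the associator on triples of odd objects. Twisting preserves the global dimension and the existence of a braiding.

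\subsection{The Rotation}
Let $X$ be a self-dual simple object such that $X^{\ot2}=\bigoplus_{i=0}^DY_i$, where the $Y_i$ are distinct, simple and self-dual, and $Y_0=\1$. Put $A=\End(X^{\ot2})$. Let $p_i$ be its minimal idempotents, and write $x(i)$ for the eigenvalue of $x\in A$ on $Y_i$.

Choose $\cup:\1\to X^{\ot2}$ and $\cap:X^{\ot2}\to\1$ satisfying the zigzag identities. Put $\de=\cap\circ\cup$ and $E=\cup\circ\cap=\de p_0$. The \emph{rotation} of $x\in A$ is
$$R(x)=(\cap\ot1\ot1)(1\ot x\ot1)(1\ot1\ot\cup).$$
We write $x_j$ for $x$ acting on strands $j,j+1$. Closing all strands to the right defines $\tr$ on $\End(X^{\ot j})$, and we set $d_i=\tr(p_i)$. For a simple object $Z$ put $M_Z=\Hom(Z,X^{\ot j})$, where $j=3$ unless stated otherwise.

\begin{lemma}\label{basic}
Let $x,x',y,y'\in A$.
\begin{enumerate}
\item[(a)] $R^2=1$, $R(1)=E$, $\tr(x)=\de R(x)(0)$ and $\tr(R(x)y)=\tr(xR(y))$.
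\item[(b)] $\tr(x_1y_2)=\tr(x)\tr(y)/\de$, and
$$\tr(x_1y_2x'_1y'_2)=\tr\big(R(x)\,R(x')\,R(R(y)R(y'))\big).$$
\item[(c)] The map $x\mapsto(x\ot1)(1\ot\cup)$ identifies $A$ with $M_X$. Here $y_1$ acts by $x\mapsto yx$ and $y_2$ by $x\mapsto R(yR(x))$.
\item[(d)] $\de$ and the $d_i$ are non-zero. If $Y_i\ot X$ is multiplicity free, the idempotent of each of its summands has non-zero trace. For the summand $X$ this trace is $\de$.
\end{enumerate}
\end{lemma}

\begin{proof}
The half turn $R^2$ is the duality functor. It fixes $p_i$ because $Y_i$ is self-dual. So diagrams labeled by elements of $A$ are invariant under planar isotopy, with no pivotal structure needed. Closed diagrams are invariant under spherical isotopy as well, since both closures of $1_X$ equal $\de$.

Parts (a)--(c) are such isotopies. In the second formula of (b), the boxes $x,x'$ are joined by the first strand and $y,y'$ by the third. The two resulting boxes are glued along the four arcs of the middle strand.

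The idempotents in (d) are fixed by the double dual. Their traces are therefore traces of isomorphisms $Z\to Z^{**}$ with $Z$ simple, and these are non-zero \cite[Prop.~4.8.4]{EGNO}. The idempotent of $X\subset Y_i\ot X$ is $(\de/d_i)(p_i)_1E_2(p_i)_1$, which has trace $\de$.
\end{proof}

Let $f,f'\in\End(X^{\ot j})$ be idempotents with images $U,U'$. We call $f'R(p_i)_jf:U\ot X\to U'\ot X$ the \emph{$Y_i$-exchange}. Bending down the last strand gives
$$\Hom(U\ot X,U'\ot X)\cong\bigoplus_i\Hom(U\ot Y_i,U'),$$
and carries the $Y_i$-exchange into the $i$th summand. This proves:

\begin{lemma}\label{exch}
The $Y_i$-exchange vanishes if $\Hom(U\ot Y_i,U')=0$. The non-zero exchanges are linearly independent.
\end{lemma}

\section{Categories from Quantum Groups}

\subsection{Notation}
We follow \cite{R1,R2}. Short roots have square length $2$, and $\theta_s$ is the highest short root. We write
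$$[j]=\frac{q^j-q^{-j}}{q-q^{-1}},\qquad\{j\}=q^j+q^{-j}.$$
Suppose the lacing number does not divide $\ell$. Then the simple objects of $\CC(\g,q,\ell)$ are labeled by the dominant weights with $\langle\la+\rho,\theta_s\rangle<\ell$. The fusion rules are the classical ones antisymmetrized over the affine Weyl group \cite{AP}. Categorical dimensions are characters evaluated at $q^{2\rho}$. Frobenius--Perron dimensions are characters evaluated at $\xi^{\check\rho}$, where $\xi=e^{2\pi i/\ell}$ \cite[Theorem 3.1]{R2}.

\subsection{Types $B$ and $C$}\label{BC}
Let $k\geq2$ and let $\ell\geq2k+5$ be odd. Put $n=2k+1$ and write $\ell=n+2m$, so that $m\geq2$. By \cite[\S6]{R1}, the rings $Gr(\so_n,\ell)$ and $Gr(\mathfrak{sp}_{2m},\ell)$ are isomorphic. They have a basis of self-dual elements $X_\la$, indexed by the Young diagrams with $\la_1'+\la_2'\leq n$ and $\la_1\leq m$. Put $X=X_{[1]}$, $Y=X_{[2]}$ and $Z=X_{[1^2]}$. We need three facts.
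\begin{enumerate}
\item[(F1)] $X_\la\ot X$ is the sum of those $X_\mu$ for which $\mu$ differs from $\la$ by one box. In particular, the ring is $\Z/2$-graded.
\item[(F2)] The odd object $J=X_{[1^n]}$ is invertible, with $J\ot X=X_{[1^{n-1}]}$ and $J\ot Y=X_{[2,1^{n-2}]}$.
\item[(F3)] $X_{[m]}$ does not occur in $X_{[m]}\ot Y$.
\end{enumerate}
The first two are in \cite[\S\S5--6]{R1}. For (F3), the classical product of the $\so_n$-modules $(m)$ and $(2)$ has highest weights $(m+2)$, $(m+1,1)$, $(m,2)$, $(m)$, $(m-1,1)$ and $(m-2)$. The affine wall is $\la_1=m+1$, so $(m+2)$ cancels $(m)$.

\subsection{$BMW$-Categories}
Let $\K(r,q)$ be the category of linear combinations of unoriented framed tangles, in which the crossing $g$ and the loop value $\de$ satisfy
\begin{equation}\label{skein}
g-g^{-1}=(q-q^{-1})(1-E),\qquad gE=r^{-1}E,\qquad r-r^{-1}=(q-q^{-1})(\de-1).
\end{equation}
For $q$ of order exactly $\ell$, let $\V(q)$ be obtained from $\K(q^{2k},q)$ by dividing out the negligible morphisms and splitting idempotents. It is a ribbon categorification of $Gr(\so_n,\ell)$, in which $g$ acts on $Y$ by $q$ \cite{W1,TW,BB,R1}. Replacing $g$ by $-g$ gives the normalization $r=-q^{2k}$, $q^\ell=-1$ of \cite{R1}. Replacing $g$ by $g^{-1}$ shows that $\V(q)$ and $\V(q^{-1})$ are equivalent categorifications.

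\section{Braid Group Representations}

Let $\OO$ be any categorification of the ring in \S\ref{BC}. Let $P,Q\in A$ be the idempotents of $Y$ and $Z$, with traces $d_Y$ and $d_Z$.

\subsection{Normalization}
The rotation acts on the line $A/\langle1,E\rangle$ by a sign $\varepsilon$. Twisting $\OO$ multiplies $R$ by a global sign. This sign is $-1$, because the zigzag identities force $E=R(1)$ to change sign. So twisting reverses $\varepsilon$, and \emph{we may assume $\varepsilon=1$}.

The $(-1)$-eigenspace of $R$ is then spanned by $1-E$, so
$$R(P)=P+\ka(1-E),\qquad R(Q)=Q+\ka'(1-E)$$
for some scalars $\ka,\ka'$. From $P+Q=1-E/\de$ and Lemma \ref{basic}(a) we get
\begin{equation}\label{kappa}
1+\ka+\ka'=-1/\de,\qquad d_Y=\ka\de(1-\de),\qquad d_Z=\ka'\de(1-\de).
\end{equation}
In particular $\ka\ka'\neq0$ and $\de\neq1$. Put
$$a=1+\ka\de=-\de(1+\ka'),\qquad b=\de(1+\ka).$$
Interchanging $Y$ and $Z$ replaces $(a,b)$ by $(-b,-a)$.

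\subsection{Rows and Columns}
If $\nu$ has $j$ boxes, every $E_i$ acts as zero on $M_\nu=\Hom(X_\nu,X^{\ot j})$. We have $P_1=P_2=1$ on $M_{[3]}$ and $P_1=P_2=0$ on $M_{[1^3]}$. It follows that all $P_i$ act as $1$ on $M_{[j]}$ and as $0$ on $M_{[1^j]}$.

On the plane $M_{[2,1]}$, the idempotents $P_1$ and $P_2$ have rank one. Let $\tau$ be the trace of $P_1P_2$ there. Then the Hecke relation
\begin{equation}\label{hecke}
P_iP_{i+1}P_i-\tau P_i=P_{i+1}P_iP_{i+1}-\tau P_{i+1}
\end{equation}
holds on each $M_\nu$ as above. It also holds with $Q$ in place of $P$.

For $1\leq j\leq m$, let $f_j$ be the idempotent of $X_{[j]}\subset X^{\ot j}$, and let $t_j$ be the eigenvalue of $f_jP_jf_j$ on $X_{[j,1]}$. For $1\leq j\leq n-1$, define $t_j'$ in the same way from $X_{[1^j]}$, $Q$ and $X_{[2,1^{j-1}]}$. Then $t_1=t_1'=0$ and $t_2=t_2'=\tau$.

\begin{lemma}\label{tone}
If $t_j=1$ then $\ka=-1$. If $t_j'=1$ then $\ka'=-1$.
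\end{lemma}

\begin{proof}
If $t_j=1$, then $f_jQ_jf_j$ is supported on the summand $X_{[j-1]}$ of $X_{[j]}\ot X$, and so is $f_jE_jf_j$. Thus the operators $f_jx_jf_j$ with $x\in A$ span a space of dimension at most $2$. By Lemma \ref{exch}, one of the three exchanges vanishes. Their eigenvalues on $X_{[j,1]}$ are $1/\de$, $1+\ka$ and $\ka'$, so $\ka=-1$. The second claim is symmetric.
\end{proof}

\begin{lemma}\label{tau}
We have $\de\neq2$, $ab\neq0$ and $\tau=ab/(\de(2-\de))$.
\end{lemma}

\begin{proof}
If $\tau=1$ then $\ka=\ka'=-1$ by Lemma \ref{tone}, and \eqref{kappa} gives $\de=1$. So $\tau\neq1$.

Let $d\neq0$ be the trace of the summand $X_{[2,1]}$ of $Y\ot X$. We compute the traces of two endomorphisms of $Y\ot X$. Both vanish on $X_{[3]}$, if that summand is present.

The first is $P_1Q_2P_1$. It acts by $\ka\ka'$ on $X$ and by $1-\tau$ on $X_{[2,1]}$, and its trace is $d_Yd_Z/\de$. Hence
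\begin{equation}\label{first}
d(1-\tau)=\ka\ka'\de^2(\de-2).
\end{equation}

The second is $P_1B_2Q_1B_2P_1$, where $B=R(P)$. We have
$$B^2=(1+2\ka)P+\ka^2+\ka^2(\de-2)E,$$
so $R(B^2)$ has eigenvalue $\ka a$ on $Z$, and $\tr(B^2R(Q))=\ka ad_Z$. By Lemma \ref{basic}(b), the latter is the trace of our operator. By Lemma \ref{basic}(c), its eigenvalue on $X$ is $\ka a\cdot\ka ad_Z/d_Y=\ka\ka'a^2$. Its eigenvalue on $X_{[2,1]}$ is $\tau(1-\tau)$. Hence
\begin{equation}\label{second}
d\tau(1-\tau)=\ka ad_Z-\de\ka\ka'a^2=-\ka\ka'\de ab.
\end{equation}
Equations \eqref{first} and \eqref{second} give $\de\neq2$ and the formula for $\tau$.

Suppose $a=0$. Then $\tau=0$, $d_Y=\de-1$ and $d=\de(\de-2)$. So $\de d_Y=\de+d$, which leaves trace zero for $X_{[3]}$. By Lemma \ref{basic}(d) this summand is absent, that is, $m=2$. The $Y$-exchange on $Y\ot X$ then vanishes by (F3). But its eigenvalue on $X_{[2,1]}$ is $\tau+\ka=\ka\neq0$, a contradiction. If $b=0$, the symmetric computation shows that $X_{[1^3]}$ is absent, which is false.
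\end{proof}

\subsection{The Braid}
Choose $q$ with $(q+q^{-1})^2=1/\tau$, and put $r=-(aq+bq^{-1})$. Since $a-b=1-\de$, Lemma \ref{tau} gives
$$(aq+bq^{-1})(aq^{-1}+bq)=(a-b)^2+ab/\tau=1.$$
Thus $r^{-1}=-(aq^{-1}+bq)$.

\begin{prop}\label{braid}
The element $g=qP-q^{-1}Q+r^{-1}p_0$ satisfies \eqref{skein}, $R(g)=g^{-1}$ and $g_1g_2g_1=g_2g_1g_2$.
\end{prop}

\begin{proof}
We have $g=[2]P-q^{-1}-(q+\ka[2])E$, and so
$$R(g)=[2]P-q-(q^{-1}+\ka[2])E.$$
The eigenvalues of $R(g)$ on $Y,Z,\1$ are $q^{-1},-q,r$. This gives $R(g)=g^{-1}$ and \eqref{skein}.

Let $\Delta=g_1g_2g_1-g_2g_1g_2$. It vanishes on $M_{[3]}$ and $M_{[1^3]}$. On $M_{[2,1]}$ it equals $[2]([2]^2\tau-1)(P_1-P_2)=0$.

For $M_X$ it suffices, by Lemma \ref{basic}(c), to show that $\Delta$ kills $E_2$, $E_1E_2$ and $g_1E_2$. The relation $R(g)=g^{-1}$ gives $g_2g_1E_2=E_1E_2$ and $g_2E_1E_2=g_1^{-1}E_2$, together with their mirror images. So $\Delta E_2=0=\Delta E_1$. Finally, with $z=q-q^{-1}$ we have $g^2=1+zg-zr^{-1}E$, and therefore
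$$\Delta g_1E_2=r^{-1}(g_1+zE_1-z-g_1^{-1})E_2=0.\qedhere$$
\end{proof}

\section{Main Theorem}

\begin{theorem}\label{main}
Let $k\geq2$ and let $\ell\geq2k+5$ be odd. Every categorification $\OO$ of $Gr(\so_{2k+1},\ell)$ is equivalent to some $\V(q)$, with $q$ of order $\ell$, or to its twist. There are exactly $\varphi(\ell)$ categorifications. Each admits a braiding and a spherical structure, and each is monoidally equivalent to some $\CC(\so_{2k+1},q',\ell)$ or to its twist.
\end{theorem}

We keep the notation of Section 4 and proceed in three steps.
\begin{enumerate}
\item[Step 1] Compute $t_j$ and $t_j'$.
\item[Step 2] Show that we may take $r=q^{2k}$ with $q$ of order $\ell$.
\item[Step 3] Show that $g$ generates all morphisms, and count the categories.
\end{enumerate}

\subsection{Proof of Step 1}
Since $ab\neq0$, Lemma \ref{tone} shows that no $t_j$ or $t_j'$ equals $1$. Let $j\geq2$. On $M_{[j,1]}$ we have
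$$(1-t_{j-1})f_j=f_{j-1}(P_{j-1}-t_{j-1})f_{j-1}.$$
Multiply by $f_jP_j$ on the left and by $P_jf_j$ on the right. Since $f_{j-1}$ commutes with $P_j$ and $f_jP_{j-1}=f_j$, relation \eqref{hecke} gives
$$(1-t_{j-1})t_j^2=t_j-\tau+\tau t_j-t_{j-1}t_j.$$
This factors as $(t_j-1)((1-t_{j-1})t_j-\tau)=0$, so $t_j(1-t_{j-1})=\tau$. The same recursion holds for $t_j'$. By induction, each of $t_j,t_j'$ satisfies
\begin{equation}\label{tj}
t_j=\frac{[j-1]}{[2][j]},\qquad1-t_j=\frac{[j+1]}{[2][j]},
\end{equation}
and $[j]\neq0$ for $1\leq j\leq\max(n,m+1)$.

\subsection{Proof of Step 2}
By (F3), the $Y$-exchange on $X_{[m]}\ot X$ vanishes. Its eigenvalue on $X_{[m,1]}$ gives
\begin{equation}\label{row}
\ka=-\frac{[m-1]}{[2][m]}.
\end{equation}

By (F2), $X_{[1^{n-1}]}\ot X\cong J\ot X^{\ot2}$. The $Y$-exchange on this object lies in the one-dimensional summand spanned by $1_J\ot R(P)$. Its eigenvalues on $J$ and $J\ot Y$ are $\ka$ and $1-t'_{n-1}+\ka$. Those of $R(P)$ on $\1$ and $Y$ are $\ka(1-\de)$ and $1+\ka$. Comparing ratios, we find
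\begin{equation}\label{col}
\frac{[n]}{[2][n-1]}(1-\de)=a.
\end{equation}

Suppose first that $q^2=1$, say $q=1$. Then $a+b=\pm1$, so $a=-\de/2$ or $a=1-\de/2$. Equation \eqref{col} gives $\de=n$ or $\de=2-n$ respectively, and so $\ka=-\frac12-\frac1n$ or $\ka=-\frac12$. Both contradict \eqref{row}, which says $\ka=-\frac12+\frac1{2m}$.

So $q^2\neq1$, and we may solve for
$$a=-\frac{rq-r^{-1}q^{-1}}{q^2-q^{-2}},\qquad1-\de=-\frac{r-r^{-1}}{q-q^{-1}}.$$
Now \eqref{col} becomes $r^2=q^{2n-2}$. Replacing $q$ by $-q$ changes the sign of $r$, and $n-1=2k$ is even. So we may assume $r=q^{2k}$.

Then $\de=1+[n-1]$ and $\ka=-([n]+[2])/([2]\de)$. Equation \eqref{row} becomes $[n+m-1]+[m+1]=0$, that is,
$$(q^{n-2}+1)(q^{n+2m}-1)=0.$$
The first factor cannot vanish, since this would give $\de=0$. Hence $q^\ell=1$. By Step 1 the order $e$ of $q$ exceeds both $n$ and $m$, so $3e>\ell$. As $e$ divides the odd number $\ell$, we get $e=\ell$.

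\subsection{Proof of Step 3}
The relations in Proposition \ref{braid} and the zigzag identities are the defining relations of $\K(q^{2k},q)$. So there is a monoidal functor $\Theta:\K(q^{2k},q)\to\OO$. We finish with the usual dimension count (compare \cite{TuW,CE}). The kernel of $\Theta$ is a proper tensor ideal, so it consists of negligible morphisms. Hence
$$\dim\Hom_{\V(q)}(X^{\ot i},X^{\ot j})\leq\dim\Theta\big(\Hom_\K(X^{\ot i},X^{\ot j})\big)\leq\dim\Hom_\OO(X^{\ot i},X^{\ot j}).$$
The outer terms agree, because the fusion rules agree. So $\Theta$ is full and its kernel is the negligible ideal. It therefore induces an equivalence $\V(q)\to\OO$. This equivalence matches $X$, $Y$ and $Z$. It then matches all labels, because a diagram with at least three boxes is determined by the diagrams obtained from it by deleting a box.

The sign $\varepsilon$ and the number $\tau$ are invariants of a categorification. For $\V(q)$ they are $1$ and $(q+q^{-1})^{-2}$, and twisting changes only $\varepsilon$. Since $\tau$ determines the pair $\{q,q^{-1}\}$ of $\ell$th roots of unity, there are $2\cdot\varphi(\ell)/2$ classes.

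Finally, $\CC(\so_{2k+1},q',\ell)$ is one of these categorifications. Its Galois conjugates are again quantum group categories, and the Galois group permutes the $\V(q)$ transitively. This proves the last assertion. \hfill$\Box$

\section{Types $G_2$ and $F_4$}

Here $\g=\g_2$ with $\ell\geq16$ and $3\nmid\ell$, or $\g=\mathfrak f_4$ with $\ell\geq19$ odd. Let $\OO$ be a pseudo-unitary categorification of $Gr(\g,\ell)$, with its positive spherical structure. Our goal is the following.

\begin{prop}\label{qdims}
There is $q\in\C^\times$ such that each fundamental representation has the same dimension in $\OO$ as its character at $q^{2\rho}$.
\end{prop}

\subsection{Fusion Rules}
We name simple objects by their classical dimensions. Let $X$ be $7$ or $26$, and order the summands $Y_0,\dots,Y_D$ of $X^{\ot2}$ as
$$1,\ 14,\ 27,\ 7\quad(D=3),\qquad\qquad1,\ 52,\ 324,\ 273,\ 26\quad(D=4).$$
Thus $Y_D=X$. For our values of $\ell$, the following products are the classical ones. For $G_2$:
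\begin{gather*}
14\ot7=7+27+64,\qquad27\ot7=7+14+27+64+77,\\
14\ot14=1+14+27+77+77'.
\end{gather*}
For $F_4$:
\begin{align*}
52\ot26&=26+273+1053,\\
324\ot26&=26+273+324+1053+4096+2652,\\
273\ot26&=26+273+324+52+1053+4096+1274,\\
52\ot52&=1+52+324+1053'+1274.
\end{align*}
They show that $Y_j\subset Y_i\ot Y_1$ only if $|i-j|\leq1$.

The object $X$ is symmetrically self-dual (compare \cite{FRS}). Indeed, $p_D$ is a multiple of two trivalent vertices joined along a leg. A half turn of this diagram interchanges the vertices and turns one of them through a full circle. So it multiplies $p_D$ by the Frobenius--Schur indicator of $X$, while $R^2=1$.

Hence $d_j=\dim Y_j>0$ and $\de=d_D$. The ratio $d_1/\de$ is $2\cos(4\pi/\ell)$ for $G_2$ and $2\cos(6\pi/\ell)$ for $F_4$, so $d_1>\de$. Also $d_j\geq d_1$ for $1\leq j<D$, since $Y_1\ot X\subset Y_j\ot X$.

\subsection{A Leonard Pair}\label{leonard}
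Put $\Phi_i=(\de/d_i)R(p_i)$, $u=\Phi_1$ and $h=\Phi_D=R(p_D)$. In this section subscripts on $u$ and $h$ denote values: $u_j=u(j)$ and $h_j=h(j)$. By Lemma \ref{basic}(a),
$$\Phi_0=1,\qquad\Phi_i(j)=\Phi_j(i),\qquad\tr(\Phi_i\Phi_j)=\begin{cases}\de^2/d_i&i=j,\\0&i\neq j.\end{cases}$$
By Lemmas \ref{basic}(c) and \ref{exch}, multiplication by $u$ is tridiagonal in the basis $\Phi_i$. It is also symmetric for the trace form.

\begin{lemma}
All off-diagonal entries of this tridiagonal matrix are non-zero.
\end{lemma}

\begin{proof}
Otherwise let $i<D$ be minimal such that $\Phi_0,\dots,\Phi_i$ span a $u$-stable subspace. Then $i\geq1$, and these elements are polynomials in $u$ that take the value $1$ at $u=u_0=1$.

The element $\sum_{j\leq D}d_j\Phi_j=\de^2p_0$ is fixed by $u$. Since the matrix is block diagonal, so is $\sum_{j\leq i}d_j\Phi_j$. The latter therefore equals $K\sum_{j\in T}p_j$, where $K=\sum_{j\leq i}d_j$ and $T=\{j:u_j=1\}$. Taking traces gives $K\sum_{j\in T}d_j=\de^2$. Since $K>\de$ and $d_j\geq\de$ for $j\geq1$, we must have $T=\{0\}$. Then $K=\de^2$, which forces $i=D$.
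\end{proof}

So the $u_j$ are distinct, and $\Phi_i$ is a polynomial of degree $i$ in $u$. Multiplication by $u$ and its conjugate by $R$ are each irreducible tridiagonal in an eigenbasis of the other. They form a Leonard pair, with both eigenvalue sequences equal to $(u_j)$.

We recall Leonard's theorem in the form given by Terwilliger, \cite[Theorem 1.9]{T1} and \cite[\S4]{T2}. The ratio $(u_{i-2}-u_{i+1})/(u_{i-1}-u_i)$ is independent of $i$. There are non-zero scalars $\varphi_i,\phi_i$ $(1\leq i\leq D)$ with
\begin{align*}
\varphi_i&=\phi_1\vartheta_i+(u_i-u_0)(u_{i-1}-u_D),&\vartheta_i&=\sum_{j<i}\frac{u_j-u_{D-j}}{u_0-u_D},\\
\phi_i&=\varphi_1\vartheta_i+(u_i-u_0)(u_{D-i+1}-u_0).
\end{align*}
With $N_j(t)=(t-u_0)\cdots(t-u_{j-1})$, one has
\begin{equation}\label{newton}
\Phi_i=\sum_{j=0}^i\frac{N_j(u_i)N_j(u)}{\varphi_1\cdots\varphi_j},\qquad h_i=\frac{\phi_1\cdots\phi_i}{\varphi_1\cdots\varphi_i}.
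\end{equation}

Put $\pi_j=\prod_{i\neq j}(u_j-u_i)$. Since $h$ is orthogonal to all polynomials in $u$ of degree less than $D$, we have $d_jh_j=\pi_0/\pi_j$. So for a polynomial $f$ of degree at most $D$,
\begin{equation}\label{lead}
\tr(hf(u))=\pi_0\cdot(\text{coefficient of }u^D\text{ in }f).
\end{equation}
Applying this to $\tr(h^2)=\de$, and using $d_D=\de$, we obtain
\begin{equation}\label{delta}
\de=\frac{\pi_0\pi_D}{\varphi_1\cdots\varphi_D}=\frac{\pi_0}{\pi_Dh_D},\qquad d_1=\frac{\pi_0}{\pi_1h_1}.
\end{equation}

\subsection{The Trivalent Vertex}
Write $p_D=vv'$, where $v:X\to X^{\ot2}$ and $v'v=1$. For $x\in A$ put
$$\Psi(x)=(v'\ot1)(1\ot x)(v\ot1).$$
Then $\Psi(x)(i)$ is the trace of $(p_D\ot1)(1\ot x)$ on $M_{Y_i}$.

Any two trivalent vertices are proportional, so every diagram in the shape of the letter H is a multiple of $h$. The diagram $\Psi(x)$ is $x$ with such a diagram attached to its left side. So $R(\Psi(x))$ is a fixed multiple of $hR(x)$, and the case $x=1$ shows that the multiple is $1$. Also $\Psi(p_D)$ is a product of two such diagrams, so $R(h^2)=\Psi(p_D)$ is a multiple of $h^2$. Both take the value $1$ at $0$. Thus
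\begin{equation}\label{psi}
\Psi(x)=R(hR(x)),\qquad\Psi(p_D)=R(h^2)=h^2.
\end{equation}

Put $w=u_D=h_1\neq0$, $r=1/w$ and $x_i=u_{i-1}-u_i\neq0$. By \eqref{psi}, $\Psi(u)=wu$. On the plane $M_{Y_1}$ we have $1\ot u=u_{D-1}+(w-u_{D-1})(1\ot p_D)$. Multiplying by $p_D\ot1$ and taking the trace gives $wu_1=u_{D-1}+(w-u_{D-1})w^2$, that is,
\begin{equation}\label{B}
-wx_1=(1-w^2)x_D.
\end{equation}
In particular $w\neq\pm1$. From $\Phi_1=u$ and \eqref{B} we get
$$\varphi_1=-x_1,\qquad\phi_1=\phi_D=-wx_1,\qquad\varphi_D=w(1-w)x_D.$$

\subsection{Proof of Proposition \ref{qdims} for $G_2$}
Put $\alpha=x_1+x_2$, $\beta=x_2+x_3$ and $c=(1+w)x_3(\alpha+\beta)$. Using \eqref{B} we find $\varphi_2=c-\alpha\beta$ and $\phi_2=rc+\alpha^2$. Equations \eqref{delta} become
$$\beta^2\phi_2=\varphi_2^2,\qquad\de=\frac{(r-1)\alpha\beta}{\varphi_2},\qquad d_1=-\frac{r(1-w)\alpha}{x_2\beta}.$$
The first of these says that $c(c-2\alpha\beta-r\beta^2)=0$.

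If $c=0$, then $\alpha=-\beta$ and $1-w=-x_2$. This gives $\de=1-r$ and $d_1=-r$, contradicting $d_1>\de$.

So $c=2\alpha\beta+r\beta^2$, and $\de=(r-1)\alpha/(\alpha+r\beta)$. After eliminating $x_1$ by \eqref{B}, this equation for $c$ reads $(r+2)x_2^2=w^2x_3^2$. Choose $q$ with $\{2\}=-wx_3/x_2$. Then $r=\{4\}$, and
$$(x_1:x_2:x_3)=\big([12]/[2]:1:-[8]/[2]\big).$$
Substituting, and using $1-w=x_1+x_2+x_3$, we obtain
$$\de=(\{4\}-1)[7],\qquad d_1=\frac{[7][8][15]}{[3][4][5]},$$
where all quotients are read as Laurent polynomials. These are the characters of $7$ and $14$ at $q^{2\rho}$. \hfill$\Box$

\subsection{Proof of Proposition \ref{qdims} for $F_4$}
We first determine $\de$, the $d_j$ and the $\Phi_i(j)$, which we call the \emph{rotation data}. They are rational functions of the $u_j$.

\begin{lemma}\label{field}
$\Q(\de)=\Q(\xi+\xi^{-1})$, and this field has degree at least $6$.
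\end{lemma}

\begin{proof}
We have $\de=F(\pi/\ell)$, where $F(t)=2\cos4t\,\sin13t/\sin t$. Its conjugates are the $F(j\pi/\ell)$ with $0<j<\ell/2$ and $j$ prime to $\ell$. The function $F$ decreases strictly on $(0,\pi/13]$, is non-positive on $[\pi/13,\pi/8]$, and is below $6$ on $[\pi/8,\pi/2]$. As $F(\pi/\ell)\geq F(\pi/19)>8$, only $j=1$ gives $\de$. Finally $\varphi(\ell)\geq12$ for odd $\ell\geq19$.
\end{proof}

By Leonard's theorem there is a scalar $s$ with $x_1+x_3=sx_2$ and $x_2+x_4=sx_3$. Then $u_0-u_3=(s+1)x_2$ and $1-w=s(x_2+x_3)$, so $s\neq0,-1$.

\begin{lemma}\label{curve}
We have $s\neq1$, and there is $q\in\C^\times$ with $r=\{6\}$ and $s=\{10\}$.
\end{lemma}

\begin{proof}
Put $\gamma=-wx_4(x_2+x_3)-x_3(x_3+x_4)$. Use $\vartheta_2=\vartheta_3=(s+1)/s$, equation \eqref{B} and the identity $x_1x_3-x_2^2=x_2x_4-x_3^2$. They give
$$\phi_2=\phi_3=-(s+1)\gamma,\qquad\varphi_i=-(s+1)\big(\gamma+x_i(x_2+x_3)\big)\quad(i=2,3).$$

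The element $z=(u-u_3)(u-u_4)$ spans the intersection of $\langle p_0,p_1,p_2\rangle$ and $\langle\Phi_0,\Phi_1,\Phi_2\rangle$. So $R(z)=\pm z$. By \eqref{newton} and the symmetry of $\Phi$, the function $h$ agrees at $0,1,2$ with a quadratic polynomial in $u$ whose leading coefficient is $N_2(u_4)/(\varphi_1\varphi_2)\neq0$. Thus $\tr(zh^2)\neq0$ by \eqref{lead}. Since $R(h^2)=h^2$, it follows that $R(z)=z$.

Comparing the coefficients of $u^2$ in $z=\sum_iz(i)d_i\Phi_i/\de$ gives
\begin{equation}\label{deltaF}
\de=\frac{\pi_0}{\phi_1\phi_2}.
\end{equation}
Together with \eqref{delta}, this says $\varphi_1\varphi_2\varphi_3\varphi_4=\pi_4\phi_1\phi_2$. After cancelling non-zero factors we are left with
\begin{equation}\label{cubic}
\gamma(x_2+x_3-wx_4)+x_2x_3(x_2+x_3)=0.
\end{equation}

Suppose $s=1$. Then $x_1=x_2-x_3=-x_4$, so $w^2+w=1$ by \eqref{B}. With $t=x_2/x_3\neq1$, equation \eqref{cubic} reads $(t-1)(t^2+(2+3w)t+1)=0$. So all $u_j$, and hence $\de$, lie in a field of degree at most $4$. This contradicts Lemma \ref{field}.

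Thus $s^2\neq1$. With $e=r-w$, equation \eqref{B} says $x_1=-ex_4$, and so
\begin{equation}\label{ratios}
(x_1:x_2:x_3:x_4)=\big(e(1-s^2):1-se:s-e:s^2-1\big).
\end{equation}
On substituting these four values, the left side of \eqref{cubic} expands to
$$w^2(1+w)(s^2-1)\big((s^3-3s)-(r^5-5r^3+5r)\big).$$
Hence the last factor vanishes. We can therefore write $r=\alpha+\alpha^{-1}$ and $s=\beta+\beta^{-1}$ with $\beta^3=\alpha^5$. Take $q^2=\alpha^2/\beta$.
\end{proof}

By \eqref{ratios} and $\sum x_i=1-w$, the rotation data are the values at $q$ of certain fixed rational functions, which are regular there and depend only on $y=\{2\}$. As functions of $q$, the ratios in \eqref{ratios} are $([18]:[8]:-[2]:-[12])$. So \eqref{deltaF} and \eqref{delta} give
\begin{equation}\label{Fdims}
\begin{split}
\de&=\frac{(r-1)x_2(x_1+x_2)}{\gamma}=(\{6\}-1)\frac{[8][13]}{[4]},\\
d_1&=-\frac{rs(x_1+x_2)}{x_3}=\frac{[12][13][20]}{[2][5][6]}.
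\end{split}
\end{equation}
These are the characters of $26$ and $52$ at $q^{2\rho}$.

The fundamental representation $1274$ does not occur in $X^{\ot2}$. We reach it by comparing $\OO$ with a quantum group. If $q$ is not a root of unity, let $\QQ=\Rep U_q\mathfrak f_4$. Otherwise let $\QQ=\CC(\mathfrak f_4,q,N)$, where $N$ is the order of $q^2$. In that case $\de\in\Q(q^2)$, so $\ell$ divides $N$ by Lemma \ref{field}. In both cases the products displayed above are classical in $\QQ$.

In $\QQ$ the twists of $26,52,273,324,1053,4096$ are $q^c$ with $c=24,36,48,52,64,78$. The braiding of $X$ has eigenvalues $q^{-24},-q^{-6},q^2,-1,q^{-12}$ on $Y_0,\dots,Y_4$, and these are distinct.

\begin{lemma}
$\OO$ and $\QQ$ have the same rotation data.
\end{lemma}

\begin{proof}
Let $q_0$ be real, transcendental and close to $1$. The arguments above apply to $\Rep U_{q_0}\mathfrak f_4$, since its dimensions are positive, $d_1>\de$, and $\de$ is transcendental. So its rotation data are the values of our rational functions at some $y$. The two expressions in \eqref{Fdims} are polynomials in $y$ of coprime degrees $11$ and $16$, so they generate $\Q(y)$. Hence $y=q_0^2+q_0^{-2}$.

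Thus our rational functions are the rotation data of the generic quantum group. They specialize to those of $\QQ$, because the $p_j$ are polynomials in the braiding and its eigenvalues remain distinct.
\end{proof}

\begin{lemma}\label{4096}
The object $4096$ has the same dimension in $\OO$ and in $\QQ$.
\end{lemma}

\begin{proof}
Put $e_j=p_j\ot1$ and $e_j^*=1\ot p_j$. These have rank at most one on each $M_Z$. Let $\mu^Z_{jk}$ be the trace of $e_je_k^*$ on $M_Z$, and let $d_Z=\dim Z$. Call a number \emph{known} if it is the same in $\OO$ and in $\QQ$. The following numbers are known:
\begin{itemize}
\item $d_{1053}=\de d_1-\de-d_3$;
\item all $\mu^X_{jk}$, by Lemma \ref{basic}(c);
\item $\mu^{Y_i}_{4k}=\mu^{Y_i}_{k4}=d_k\tr(h\Phi_i\Phi_k)/\de^2$, by \eqref{psi} and its mirror image;
\item the sums $\sum_Zd_Z\mu^Z_{jk}$, $\sum_Zd_Z\mu^Z_{jk}\mu^Z_{jk'}$ and $\sum_Zd_Z\mu^Z_{jk}\mu^Z_{j'k}$, by Lemma \ref{basic}(b).
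\end{itemize}

We first check that some of these traces are non-zero in $\QQ$. The spaces $M_{324}$, $M_{1053}$ and $M_{4096}$ have dimensions $3,3,2$. If one of them were reducible under the braid group $B_3$, it would have a one-dimensional subquotient. Then the full twist $q^{c-72}$ would be the sixth power of a braiding eigenvalue occurring on it. This would force $q^{2j}=1$ for some $j\in\{16,10,26,14,4,3\}$, which is impossible.

So on these three spaces each of $u\ot1$ and $1\ot u$ is \emph{irreducible} tridiagonal in an eigenbasis of the other. The eigenvectors of such a matrix and of its transpose have non-zero first and last coordinates. Therefore $\mu^{324}_{43}$, $\mu^{1053}_{21}$ and $\mu^{4096}_{23}$ are non-zero in $\QQ$. The third item above then gives $\mu^{273}_{24}\neq0$. It also gives $\mu^{273}_{41}\neq0$, by \eqref{lead}.

We now determine the remaining traces in turn.

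(1) Only $26$ and $273$ contribute to $\sum d_Z\mu^Z_{21}\mu^Z_{41}$, so $\mu^{273}_{21}$ is known. Then $\sum d_Z\mu^Z_{21}$ shows that $\mu^{1053}_{21}$ is known.

(2) On $M_{324}$ we have $\sum_ke_4e_k^*e_2=0$, and also $\sum_ku_ke_4e_k^*e_2=0$ by Lemma \ref{exch}. Here $k$ runs over $2,3,4$. Let $\varpi_k$ be the product of $u_k-u_j$ over the other two indices $j$. Then $\varpi_ke_4e_k^*e_2$ is independent of $k$, and likewise so is $\varpi_ke_2e_k^*e_4$. Multiplying these, we get
$$\varpi_3^2\,\mu^{324}_{23}\mu^{324}_{43}=\varpi_4^2\,\mu^{324}_{24}\mu^{324}_{44}.$$
So $\mu^{324}_{23}$ is known.

(3) Only $26,324,273$ contribute to $\sum d_Z\mu^Z_{23}\mu^Z_{24}$, so $\mu^{273}_{23}$ is known. Only $26,273,1053$ contribute to $\sum d_Z\mu^Z_{23}\mu^Z_{21}$, so $\mu^{1053}_{23}$ is known.

(4) In the sums $\sum d_Z\mu^Z_{23}$ and $\sum d_Z(\mu^Z_{23})^2$, only the terms with $Z=4096$ remain. So $d_{4096}\mu^{4096}_{23}$ and $d_{4096}(\mu^{4096}_{23})^2$ are known. They are non-zero, so $d_{4096}$ is known.
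\end{proof}

The decomposition of $273\ot26$ now shows that $1274$ also has the same dimension in $\OO$ and in $\QQ$. Since $26,52,273,1274$ are the fundamental representations, Proposition \ref{qdims} is proved. \hfill$\Box$

\section{Failure of Pseudo-Unitarity}

\begin{theorem}\label{list}
Let $\g$ be a simple Lie algebra, and let $\ell$ be such that the alcove is non-empty. Then $Gr(\g,\ell)$ has a pseudo-unitary categorification if and only if the lacing number of $\g$ divides $\ell$, or $(\g,\ell)$ appears in the following table.
$$\begin{array}{|c|c|}\hline
\text{Type}&\ell\\\hline\hline
B_k,\ C_k\ (k\geq2)&2k+1,\ 2k+3\\\hline
G_2&7,\ 8,\ 10,\ 11,\ 13,\ 14\\\hline
F_4&13,\ 15,\ 17\\\hline
\end{array}$$
In all other cases no fusion category with these fusion rules is pseudo-unitary, and so none is unitary.
\end{theorem}

\begin{proof}
Existence is known. If the lacing number divides $\ell$, it is proved in \cite{W2}. In types $B_k$ and $C_k$, the ring is $\Z[\Z/2]$ for $\ell=2k+1$, and it is $Gr(\mathfrak{sl}_2,\ell)$ for $\ell=2k+3$ by rank-level duality. The ring is trivial for $G_2$ with $\ell=7$ and for $F_4$ with $\ell=13$. The remaining entries are covered by \cite[Theorems 3.4 and 3.6]{R2}.

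Now consider types $B_k$ and $C_k$ with $\ell\geq2k+5$ odd. By \S\ref{BC} it suffices to treat type $B$. By Theorem \ref{main}, every categorification has the global dimension of some $\CC(\so_{2k+1},q,\ell)$. None of these is pseudo-unitary when $k\geq2$ and $\ell\geq 2k+5$ \cite[Theorem 3.8(a)]{R2}.

In the remaining cases, suppose that a pseudo-unitary categorification exists. By Proposition \ref{qdims}, the elements $q^{2\rho}$ and $\xi^{\check\rho}$ have the same fundamental characters. So they are conjugate, and they have the same eigenvalues on $X$. Put $\zeta=q^2$. Clearly $\zeta\neq1$.

For $G_2$ the eigenvalues give
$$\{1,\zeta^{\pm1},\zeta^{\pm4},\zeta^{\pm5}\}=\{1,\xi^{\pm1},\xi^{\pm2},\xi^{\pm3}\}.$$
We may assume $\zeta=\xi^j$ with $1\leq j\leq3$. Then $\zeta^4$ is $\xi^4$, $\xi^8$ or $\xi^{12}$. None of these lies in the right-hand set when $\ell\geq16$.

For $F_4$, apart from two eigenvalues $1$, the two multisets are
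\begin{align*}
\zeta^{\pm i},&\qquad i=1,1,2,3,4,5,5,6,7,9,10,11,\\
\xi^{\pm i},&\qquad i=1,1,2,2,3,3,4,4,5,6,7,8.
\end{align*}
Since $\zeta$ is repeated, we may assume $\zeta=\xi^j$ with $1\leq j\leq4$. For $j=1,2,3$ the first list contains $\xi^9$, $\xi^{10}$, $\xi^9$ respectively. For $j=4$ it contains $\xi^{12}$, and if $\ell=19$ it also contains $\zeta^7=\xi^9$. In each case we have an eigenvalue that is missing from the second list, a contradiction.
\end{proof}

By (F2), the ring $Gr(\so_{2k+1},\ell)$ is the tensor product of its even part with $\Z[\Z/2]$. So if $\OO_0$ categorifies the even part, Theorems \ref{main} and \ref{list} apply to $\OO_0\boxtimes\mathrm{Vec}_{\Z/2}$. This gives the following corollary. The case $k=2$, $\ell=9$ of its last assertion is the theorem of \cite{S}.

\begin{cor}
Let $k\geq2$ and let $\ell\geq2k+5$ be odd. Every categorification of the even part of $Gr(\so_{2k+1},\ell)$ is the even part of some $\V(q)$. It admits a braiding and is not pseudo-unitary.
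\end{cor}

\begin{rmk}
In types $G_2$ and $F_4$ we have not classified all categorifications, as Section 6 uses the positivity of dimensions. Also, the examples in \cite{R2} are unitary for every entry of the table except $G_2$ with $\ell=13,14$, where they are only shown to be pseudo-unitary. We do not decide whether those two are unitarizable.
\end{rmk}

\end{document}
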